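\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf Well-posedness of Systems of Backward Stochastic Differential
Equations with General Filtration: the Exact Moduli of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider systems of backward stochastic differential equations with general
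filtration in which each component of the generator has its own modulus of
continuity in each unknown. We determine exactly which arrays of moduli
guarantee well-posedness in the transposition sense. The criterion is an
integral test for the largest root of a quadratic matrix polynomial built from
the moduli. If it holds, solutions exist, are unique and depend continuously on
$L^p$ data. If it fails, some bounded deterministic generator with the given
moduli has a continuum of strong solutions with a common terminal value.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H10;
Secondary 34A12, 34F05.

\medskip

\noindent{\bf Key Words}. Backward stochastic differential equations,
transposition solution, general filtration, Osgood condition, non-uniqueness.

\section{Introduction}

Fix $T>0$, $n,d\in\mathbb N$ and $p\in(1,\infty)$, and put $p'=p/(p-1)$.
Throughout, $(\Omega,\cF,\F,\Pb)$, with $\F=\{\cF_t\}_{t\in[0,T]}$, satisfies
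the usual conditions and carries a $d$-dimensional $\F$-Brownian motion $w$.
Nothing more is assumed about $\F$. The augmented filtration of $w$ is written
$\W=\{\mathcal W_t\}$. All processes are progressively measurable. We denote by
$\cL^p$ the space of scalar or vector processes $g$ with
$\|g\|_{\cL^p}^p=\E(\int_0^T|g|dt)^p<\infty$, and by
$$
\cS^p=L^p_\F(\Omega;D([0,T];\R^n))\times L^p_\F(\Omega;L^2(0,T;\R^{n\times d}))
$$
the space of pairs $(y,Y)$, with $y$ c\`adl\`ag, for which
$$
\|(y,Y)\|_{\cS^p}^p=\E\sup_{t\le T}|y(t)|^p
+\E\Big(\int_0^T|Y|^2dt\Big)^{p/2}<\infty .
$$
The components of $y$ are $y_i$, and the rows of $Y$ are $Y_i\in\R^d$. A
\emph{modulus} is a continuous, concave, nondecreasing function on $[0,\infty)$
that vanishes at $0$. The zero function is allowed.

We study the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
\begin{cases}
dy(t)=f(t,y(t),Y(t))\,dt+Y(t)\,dw(t)&\text{in }[0,T],\\
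y(T)=y_T .
\end{cases}
\end{equation}
Here $y_T\in L^p_{\cF_T}(\Omega;\R^n)$, the generator $f$ may be random,
$f(\cdot,0,0)\in\cL^p$, and for $i=1,\dots,n$ and all values of the arguments,
\begin{equation}\label{mod}
|f_i(t,y,Y)-f_i(t,y',Y')|\le\sum_{j=1}^n
\big[\rho_{ij}(|y_j-y_j'|)+\omega_{ij}(|Y_j-Y_j'|)\big]
\end{equation}
with given moduli $\rho_{ij}$, $\omega_{ij}$. Every generator that is uniformly
continuous in $(y,Y)$, uniformly in its other variables, satisfies a condition
of this form.

For Lipschitz generators, $p=2$ and $\F=\W$, the equation was solved by Pardoux
and Peng \cite{PP}. For larger filtrations, El Karoui and Huang \cite{EH} added
an orthogonal martingale to the equation, and Liang, Lyons and Qian \cite{LLQ}
took the martingale part as an unknown. L\"u and Zhang defined solutions by
duality and proved well-posedness for Lipschitz generators and $p=2$
\cite[Theorem 4.1]{LZ}. Later results for general filtrations, such as
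\cite{KP,KR}, allow $L^p$ data or monotonicity in $y$, but they keep the
Lipschitz condition in $Y$.

Without that condition, two kinds of results are known for $\F=\W$. The first
kind treats all components alike. Mao \cite{M} and Fan \cite{Fan} weakened the
condition in $y$ to Osgood-type ones, and the local monotonicity condition of
Bahlali, Essaky and Hassani \cite{BEH} admits the moduli $r|\log r|$ in $y$ and
$r|\log r|^{1/2}$ in $Y$. The second kind allows an arbitrary modulus in $Y$ but
restricts the coupling. Jia \cite{J} proved uniqueness in this setting for
$n=1$. Hamad\`ene \cite{H} and Fan, Jiang and Davison \cite{FJD} treated systems
in which $f_i$ depends on $Y$ only through $Y_i$; see also \cite{FXW}. The
preprint \cite{LS} addresses general uniformly continuous generators, but
Theorem \ref{th-non} below shows that uniqueness cannot hold in that generality.
These results leave open how the two kinds of assumptions interact. For
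instance, may $f_i$ be H\"older continuous in $Y_i$ if it is Lipschitz
continuous in all the other variables?

We use the notion of solution of \cite{LZ}, where $p=2$ and $d=1$.

\begin{definition}\label{def}
A pair $(y,Y)\in\cS^p$ is a transposition solution of \eqref{bsde} if, for all
$t\in[0,T]$, $\eta\in L^{p'}_{\cF_t}(\Omega;\R^n)$,
$u\in L^{p'}_\F(\Omega;L^1(t,T;\R^n))$ and
$v\in L^{p'}_\F(\Omega;L^2(t,T;\R^{n\times d}))$, the process
$z=\eta+\int_t^\cdot u\,ds+\int_t^\cdot v\,dw$ satisfies
\begin{equation}\label{dual}
\E\langle z(T),y_T\rangle-\E\langle\eta,y(t)\rangle
=\E\int_t^T\big[\langle z,f(s,y,Y)\rangle+\langle u,y\rangle
+\langle v,Y\rangle\big]ds .
\end{equation}
\end{definition}

Our purpose is to find all arrays of moduli for which \eqref{bsde} is well posed
in this sense. Draw an arrow $i\to j$ if $\rho_{ij}+\omega_{ij}\not\equiv0$. The
strongly connected components of this graph, single vertices included, are
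called \emph{classes}. For $0<r\le1$ put
$$
k_{ij}=\rho_{ij}(r)/r,\qquad \ell_{ij}=\omega_{ij}(r)/r .
$$
For a class $I$, let $\mathsf K=(k_{ij})_{i,j\in I}$, and let $\mathsf D$ and
$\mathsf L$ be the diagonal and the off-diagonal part of
$(\ell_{ij})_{i,j\in I}$. Let $\mu_I(r)$ be the largest real root of
\begin{equation}\label{root}
\det\big(\mu^2\,\mathrm{Id}-\mu\mathsf L-\mathsf K-\mathsf D\mathsf L
-\mathsf L\mathsf D\big)=0 .
\end{equation}
With the convention $1/0=\infty$, we shall prove that the condition
\begin{equation}\label{test}
\int_0^1\frac{dr}{r\,\mu_I(r)^2}=\infty\qquad\text{for every class }I
\end{equation}
is sufficient for well-posedness in every filtration (Theorem \ref{th-wp}). It
is also necessary, even for deterministic generators and $\F=\W$ (Theorem
\ref{th-non}). To our knowledge, both parts are new also when $\F=\W$.

As an illustration, let $n\ge2$, and let $f_i$ have the modulus $\rho$ in $y$,
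the modulus $\omega$ in its own row $Y_i$, and the modulus $\varpi$ in the other
rows. Then \eqref{test} becomes
\begin{equation}\label{three}
\int_0^1\frac{r\,dr}{r\rho(r)+\varpi(r)\big(\varpi(r)+\omega(r)\big)}=\infty .
\end{equation}
For $\varpi=0$ the modulus $\omega$ disappears, as in \cite{H,FJD}. For
$\varpi(r)=\rho(r)=r$ one obtains Osgood's condition $\int_0^1dr/\omega=\infty$,
so the answer to the question above is negative. For $\rho=0$ and
$\varpi=\omega$ one obtains the condition of Watanabe and Yamada \cite{WY} for
forward systems. Sparser couplings lead to other thresholds (Remark \ref{ex}).

The proof of sufficiency starts from two devices of \cite{H,J,FJD}: a modulus is
replaced by an affine majorant, and the term in $Y_i$ is removed from the $i$th
equation by a change of measure. This measure depends on $i$. We estimate all
the rows of $Y$ under the $i$th measure, in a way related to the BMO method for
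diagonally quadratic systems \cite{HT}. The relative drift of the $i$th and
$j$th measures has size $\ell_{ii}+\ell_{jj}$, and it produces the term
$\mathsf D\mathsf L+\mathsf L\mathsf D$ in \eqref{root}. For necessity we read
the equation forward in time. A nonzero difference of two solutions is passed
from one component to another, and each move halves its weighted size in a time
of order $\mu_I^{-2}$. If the integral converges, infinitely many moves fit into
$[0,T]$.

Section 2 contains preliminary facts. Section 3 gives the estimates for linear
equations, from which well-posedness is deduced in Section 4. The
counterexamples and the explicit forms of the criterion are in Section 5.

\section{Preliminaries}

By concavity, a modulus $\omega$ is subadditive, $\omega(r)/r$ is nonincreasing,
and for $r>0$, $s\ge0$,
\begin{equation}\label{conc}
\frac{\omega(r)}r\min(s,r)\le\omega(s)\le\omega(r)+\frac{\omega(r)}r\,s .
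\end{equation}
In particular, $f(\cdot,y,Y)\in\cL^p$ whenever $(y,Y)\in\cS^p$.

We first recall the Lipschitz theory, which for $p=2$ is that of \cite{LZ}.
Consider the linear equation
\begin{equation}\label{lin}
dy=g\,dt+Y\,dw\quad\text{in }[0,T],\qquad y(T)=\xi .
\end{equation}

\begin{lemma}\label{l-lip}
i) For $\xi\in L^p_{\cF_T}(\Omega;\R^n)$ and $g\in\cL^p$, equation \eqref{lin}
has a unique transposition solution, and
$\|(y,Y)\|_{\cS^p}\le C(\|\xi\|_{L^p}+\|g\|_{\cL^p})$. A pair $(y,Y)\in\cS^p$
with $y(T)=\xi$ is this solution if and only if
\begin{equation}\label{semi}
y(t)=y(0)+\int_0^tg\,ds+\int_0^tY\,dw+Q(t)
\end{equation}
for a c\`adl\`ag martingale $Q$ with $[Q,w]=0$.

ii) If $f$ is Lipschitz continuous in $(y,Y)$ with constant $C_0$, then
\eqref{bsde} has a unique transposition solution, and
$\|(y,Y)\|_{\cS^p}\le C(\|y_T\|_{L^p}+\|f(\cdot,0,0)\|_{\cL^p})$, where
$C=C(p,n,T,C_0)$. The same holds on every interval $[t,T]$.
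\end{lemma}

\begin{proof}
Put $M(t)=\E(\xi-\int_0^Tg\,ds\mid\cF_t)$ and $y=M+\int_0^\cdot g\,ds$. The
Kunita--Watanabe decomposition of the continuous part of $M$ gives $Y$ and $Q$
as in \eqref{semi}, with $\int_0^T|Y|^2dt\le\sum_i[M_i](T)$. The estimate
follows from the inequalities of Doob and Burkholder--Davis--Gundy (BDG). For
any pair of the form \eqref{semi}, It\^o's product rule gives \eqref{dual}; the
stochastic integrals are martingales by the H\"older and BDG inequalities. If
$\xi=0$ and $g=0$, then \eqref{dual} with $u=v=0$ forces $y=0$, and then
\eqref{dual} with $t=0$, $\eta=0$, $u=0$ forces $Y=0$. This proves i).

On an interval of length $\tau$ with $CC_0(\tau+\sqrt\tau)\le1/2$, the map that
sends $(\bar y,\bar Y)$ to the solution of \eqref{lin} with
$g=f(\cdot,\bar y,\bar Y)$ is a contraction. Joining finitely many such
intervals by means of \eqref{semi}, we obtain ii).
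\end{proof}

The next lemma will show that the difference of two solutions is bounded,
although the solutions themselves need not be.

\begin{lemma}\label{l-bdd}
Let $(y,Y)\in\cS^p$ solve \eqref{lin} with $\xi=0$ and
$|g|\le C_0(1+|y|+|Y|)$. Then $y$ is bounded, and
$\|(y,Y)\|_{\cS^q}\le C(q,n,T,C_0)$ for every $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
Write $g=\theta(1+|y|+|Y|)$, where $\theta$ is an $\R^n$-valued process with
$|\theta|\le C_0$. This is a Lipschitz generator, so the second claim follows
from existence in $\cS^q$ and uniqueness in $\cS^{\min(p,q)}$. For $F\in\cF_t$,
the pair $1_F(y,Y)$ solves on $[t,T]$ the equation with generator
$\theta(1_F+|y|+|Y|)$. Hence $\E(1_F|y(t)|^2)\le C\Pb(F)$, and
$|y(t)|^2\le C$ a.s.
\end{proof}

We turn to the function $\mu_I$. A class is \emph{trivial} if it consists of one
index $i$ with $\rho_{ii}\equiv0$; in that case $\mu_I=0$. An index $i\in I$ is
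\emph{coupled} if $\omega_{ij}+\omega_{ji}\not\equiv0$ for some
$j\in I\setminus\{i\}$. The matrix
$E(r,\mu)=\mathsf K+\mu\mathsf L+\mathsf D\mathsf L+\mathsf L\mathsf D$ has the
entries
\begin{equation}\label{E}
E_{ii}=k_{ii},\qquad
E_{ij}=k_{ij}+\ell_{ij}(\mu+\ell_{ii}+\ell_{jj})\quad(i\ne j).
\end{equation}
It does not depend on $\ell_{ii}$ unless $i$ is coupled. Put
$$
r_\nu=\exp(-2^\nu),\qquad\text{so that}\quad r_{\nu+1}=r_\nu^2 .
$$

\begin{lemma}\label{l-perron}
Let $I$ be a nontrivial class with $m$ elements.

i) The function $\mu_I$ is positive, continuous and nonincreasing on $(0,1]$.
The integral in \eqref{test} diverges if and only if
$\sum_\nu2^\nu\mu_I(r_\nu)^{-2}=\infty$. Its divergence is unaffected if the
moduli are multiplied by positive constants.

ii) For $r\in(0,1]$ and $\mu=\mu_I(r)$ there are numbers $a_i\ge1$ with
\begin{equation}\label{eig}
\sum_{j\in I}E_{ij}(r,\mu)a_j=\mu^2a_i,\qquad i\in I .
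\end{equation}
The numbers $a_i$ and $k_{ij}$, the $\ell_{ij}$ with $i\ne j$, and the
$\ell_{ii}$ with $i$ coupled are all at most $C\mu^{2m}$, where $C$ depends only
on the moduli.
\end{lemma}

\begin{proof}
For $\mu>0$ the matrix $E(r,\mu)$ is nonnegative and irreducible, and its
spectral radius $\varrho(r,\mu)$ is positive. The entries of $E(r,\mu)/\mu$ are
nonincreasing in $\mu$. Hence $\varrho(r,\mu)/\mu^2$ decreases strictly and
continuously from $\infty$ to $0$, and it equals $1$ for exactly one $\mu$. By
the Perron--Frobenius theorem this value is $\mu_I(r)$, and \eqref{eig} has a
positive solution, which we normalize by $\min_ia_i=1$.

The entries of $E$ are continuous and nonincreasing in $r$, so the same is true
of $\mu_I$. The substitution $r=e^{-s}$ and Cauchy's condensation test give the
series. If each modulus is multiplied by at most $c\ge1$, the new matrix $E'$
satisfies $E'(r,c\mu)\le c^2E(r,\mu)$, so $\mu_I$ is multiplied by at most $c$.

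If $i\to j$ and $i\ne j$, then $E_{ij}(r,\mu)\ge E_{ij}(1,\mu_I(1))>0$, and
\eqref{eig} gives $a_j\le C\mu^2a_i$. Every index can be reached in at most
$m-1$ steps from one with $a_i=1$. Therefore $a_j\le C\mu^{2m-2}$ and
$E_{ij}\le\mu^2a_i\le C\mu^{2m}$. The remaining bounds follow from \eqref{E},
since $\mu$ and the nonzero $\ell_{ij}$ are bounded below by their values at
$r=1$.
\end{proof}

In what follows, $P_\nu$ denotes a quantity of the form $C2^{C\nu}$, where $C$
depends only on the moduli and may change from line to line. Note that
$P_\nu r_\nu^{\,c}\to0$ for every $c>0$.

\section{Estimates for linear non-homogeneous BSDEs}

The following lemma is the basic estimate. The diagonal constants $\ell_{ii}$
enter it only through \eqref{E}.

\begin{lemma}\label{l-key}
Let $k_{ij},\ell_{ij},\eps\ge0$ and $\mu,a_i>0$ be constants such that
$\sum_jE_{ij}a_j\le\mu^2a_i$ for all $i$, with $E_{ij}$ given by \eqref{E}. Let
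$(y,Y)$ solve \eqref{lin} and belong to every $\cS^q$, $1<q<\infty$. Suppose
that $y$ is bounded and
$$
|g_i|\le\eps\mu^2a_i+\sum_j\big(k_{ij}|y_j|+\ell_{ij}|Y_j|\big),
\qquad i=1,\dots,n .
$$
Put $N(t)=\max_i\|y_i(t)\|_{L^\infty}/a_i$ and $\Delta=(12\mu)^{-2}$. Then
$$
N(t)+\eps\le2\big(N(s)+\eps\big)\qquad\text{if }\ 0\le s-t\le\Delta .
$$
\end{lemma}

\begin{proof}
Divide $(y_i,Y_i,g_i)$ by $a_i$, and multiply $k_{ij}$ and $\ell_{ij}$ by
$a_j/a_i$. This leaves $\ell_{ii}$ unchanged and reduces the problem to the case
$a_i=1$. Let $J=[s-\Delta,s]\cap[0,T]$ and $m=\eps+\sup_JN$. On $J$ we have
\begin{equation}\label{gj}
|g_j|\le\mu^2m+\sum_l\ell_{jl}|Y_l|,\qquad
\sum_{l\ne j}\ell_{jl}(\mu+\ell_{jj}+\ell_{ll})\le\mu^2 .
\end{equation}

{\bf Step 1.} Fix $i$ and $t\in J$. On $J$ we can write
$g_i=\vartheta\cdot Y_i+\tilde g_i$, where
$$
|\vartheta|\le\ell_{ii},\qquad
|\tilde g_i|\le\mu^2m+\sum_{j\ne i}\ell_{ij}|Y_j| .
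$$
Set $\vartheta=0$ outside $J$. Let $\tilde\Pb$ be the Girsanov measure under
which $\tilde w=w+\int_0^\cdot\vartheta\,d\tau$ is a Brownian motion, and let
$\tilde\E_t$ be its conditional expectation given $\cF_t$. Since $[Q,w]=0$, the
process $Q$ in \eqref{semi} is a $\tilde\Pb$-local martingale, and
\begin{equation}\label{gir}
dy_j=(g_j-\vartheta\cdot Y_j)\,d\tau+Y_j\,d\tilde w+dQ_j .
\end{equation}
The density of $\tilde\Pb$, $\sup|Q|$ and $\int_0^T|Y|^2d\tau$ have moments of
all orders. So the local martingales below are $\tilde\Pb$-martingales.

{\bf Step 2.} Define finite $\cF_t$-measurable random variables
$$
Z_j=\Big(\frac1\Delta\tilde\E_t\int_t^s|Y_j|^2d\tau\Big)^{1/2},\qquad
\zeta=\max_j\frac{Z_j}{\lambda_j},\qquad\text{where }\
\lambda_j=12\mu+\ell_{ii}+\ell_{jj}.
$$
Then $\tilde\E_t\int_t^s|Y_j|d\tau\le\Delta Z_j$. Apply It\^o's formula to
$y_j^2$, drop the increasing process $[Q_j]$, and use \eqref{gj} and
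\eqref{gir}. After division by $\Delta$ this gives
$$
Z_j^2\le144\mu^2m^2+2m\Big[\mu^2m+(\ell_{ii}+\ell_{jj})Z_j
+\sum_{l\ne j}\ell_{jl}Z_l\Big].
$$
The second inequality in \eqref{gj} yields
$$
\sum_{l\ne j}\ell_{jl}\lambda_l
\le12\sum_{l\ne j}\ell_{jl}(\mu+\ell_{ll})+\ell_{ii}\sum_{l\ne j}\ell_{jl}
\le12\mu^2+\mu\ell_{ii}\le\lambda_j^2 .
$$
Hence $Z_j^2\le\lambda_j^2(2m^2+4m\zeta)$ for all $j$. It follows that
$\zeta^2\le2m^2+4m\zeta$, and so $\zeta\le5m$.

{\bf Step 3.} By \eqref{gir} with $j=i$, we have
$y_i(t)=\tilde\E_t(y_i(s)-\int_t^s\tilde g_i\,d\tau)$. By \eqref{gj},
$\sum_{j\ne i}\ell_{ij}\lambda_j\le12\mu^2$. Therefore
$$
|y_i(t)|\le N(s)+\Delta\Big(\mu^2m+5m\sum_{j\ne i}\ell_{ij}\lambda_j\Big)
\le N(s)+\frac{61}{144}\,m .
$$
Since $i$ and $t$ are arbitrary, $m-\eps\le N(s)+m/2$. This is the assertion.
\end{proof}

We now pass from constants to moduli. Put
$$
G_i(y,Y)=\sum_j\big[\rho_{ij}(|y_j|)+\omega_{ij}(|Y_j|)\big].
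$$

\begin{proposition}\label{p-small}
Suppose that there is only one class and that \eqref{test} holds. For every
$\eps>0$ there is $\delta\in(0,1)$, depending only on $\eps$, $T$ and the
moduli, with the following property. If $(y,Y)\in\cS^p$ solves \eqref{lin} with
$\xi=0$ and $|g_i|\le\delta+G_i(y,Y)$ for all $i$, then $|y_i|\le\eps$ for all
$i$.
\end{proposition}

\begin{proof}
If the class is trivial, enlarge $\rho_{11}$ to $\rho_{11}(r)=r$; then
$\mu_I=1$. So we may assume that the class is nontrivial. By Lemma \ref{l-bdd},
$y$ is bounded and $(y,Y)$ lies in every $\cS^q$. Put
$\mathcal Y(t)=\max_i\|y_i(t)\|_{L^\infty}$, $\mu_\nu=\mu_I(r_\nu)$ and
$$
\tau_\nu=\frac{2^{\nu-2}}{144\mu_\nu^2}\quad\text{if }\mu_\nu\le2^\nu,\qquad
\tau_\nu=0\quad\text{otherwise}.
$$
The indices with $\mu_\nu>2^\nu$ contribute a finite amount to the series in
Lemma \ref{l-perron}. Hence $\sum_\nu\tau_\nu=\infty$.

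We claim that there is $\nu_*$, depending only on the moduli, such that for
$\nu\ge\nu_*$, $\delta\le r_\nu$ and $s\in[0,T]$,
\begin{equation}\label{claim}
\mathcal Y(s)\le r_{\nu-1}\quad\Longrightarrow\quad
\mathcal Y\le r_{\nu-2}\ \text{ on }[s-\tau_\nu,s]\cap[0,T].
\end{equation}
This is clear if $\tau_\nu=0$. Otherwise take $k_{ij}$, $\ell_{ij}$ and $a_i$ at
$r=r_\nu$. If $i$ is not coupled, replace $\ell_{ii}$ by $\omega_{ii}(r')/r'$,
where $r'>0$ is so small that $\omega_{ii}(r')\le r_\nu$. This does not change
$E$. By \eqref{conc} and Lemma \ref{l-perron}, $1\le a_i\le P_\nu$ and
$$
|g_i|\le P_\nu r_\nu+\sum_j\big(k_{ij}|y_j|+\ell_{ij}|Y_j|\big).
$$
Apply Lemma \ref{l-key} on $2^{\nu-2}$ consecutive intervals. Since
$2^{2^{\nu-2}}=r_{\nu-2}^{-\log2}$, we obtain on $[s-\tau_\nu,s]\cap[0,T]$ that
$$
\mathcal Y\le P_\nu\,r_{\nu-2}^{-\log2}\big(\mathcal Y(s)+r_\nu\big)
\le P_\nu\,r_{\nu-2}^{\,2-\log2}.
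$$
As $2-\log2>1$, this proves \eqref{claim} for large $\nu$.

Choose $\nu_0\ge\nu_*$ with $r_{\nu_0-2}\le\eps$, and then $\nu_1$ with
$\tau_{\nu_0}+\dots+\tau_{\nu_1}\ge T$. Put $\delta=r_{\nu_1}$. Starting from
$\mathcal Y(T)=0$, apply \eqref{claim} successively with
$\nu=\nu_1,\nu_1-1,\dots,\nu_0$. This gives $\mathcal Y\le\eps$ on $[0,T]$.
\end{proof}

The main result of this section allows unbounded data and any number of classes.

\begin{theorem}\label{th-lin}
Assume \eqref{test}. For every $\eps>0$ there is $C_\eps$, depending only on
$\eps$, $p$, $T$ and the moduli, with the following property. If $(y,Y)\in\cS^p$
solves \eqref{lin}, and $|g_i|\le h+G_i(y,Y)$ for all $i$ and some nonnegative
$h\in\cL^p$, then
\begin{equation}\label{apriori}
\|(y,Y)\|_{\cS^p}\le\eps+C_\eps\big(\|\xi\|_{L^p}+\|h\|_{\cL^p}\big).
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1.} Suppose first that there is only one class. Let $\eps_1>0$, and
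let $\delta$ correspond to $\eps_1$ in Proposition \ref{p-small}. In $G_i$,
replace each modulus $\omega(s)$ by $\min(\omega(s),s\,\omega(r)/r)$. For small
$r$ this gives Lipschitz functions $G_i^\delta$ with $G_i^\delta(0,0)=0$ and
$|G_i-G_i^\delta|\le\delta$.

Write $g_i=\theta_i(h+G_i(y,Y))$ with $|\theta_i|\le1$. Let $(y',Y')$ solve the
Lipschitz equation with generator $\theta_i(h+G_i^\delta(\cdot,\cdot))$,
$i=1,\dots,n$, and terminal value $\xi$. By Lemma \ref{l-lip},
$$
\|(y',Y')\|_{\cS^p}\le C_\delta\big(\|\xi\|_{L^p}+\|h\|_{\cL^p}\big).
$$
The pair $(\hat y,\hat Y)=(y-y',Y-Y')$ has terminal value $0$. By subadditivity,
its drift satisfies $|\hat g_i|\le\delta+G_i(\hat y,\hat Y)$. Thus
$|\hat y_i|\le\eps_1$. By Lemma \ref{l-bdd}, $(\hat y,\hat Y)$ is bounded in
$\cS^{2p}$ independently of $\eps_1$ and of the data. It\^o's formula gives
$$
\E\int_0^T|\hat Y|^2dt\le2\eps_1\sum_i\E\int_0^T|\hat g_i|\,dt\le C\eps_1 .
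$$
By H\"older's inequality, $\|(\hat y,\hat Y)\|_{\cS^p}\le\eps$ if $\eps_1$ is
small enough. This proves \eqref{apriori}.

{\bf Step 2.} In general, number the classes so that an arrow leaving a class
always ends in an earlier one. We argue by induction. Let $I$ be a class, and
suppose that \eqref{apriori} holds for the components with indices in the union
$I'$ of the earlier classes. For any $\eps'>0$, inequality \eqref{conc} shows
that $(y_i,Y_i)_{i\in I}$ satisfies the hypothesis of Step 1, with $h$ replaced
by
$$
h+\eps'+C'_{\eps'}\sum_{j\in I'}\big(|y_j|+|Y_j|\big).
$$
Apply Step 1 with $\eps/3$, and let $C$ be the resulting constant. Choose $\eps'$
with $CT\eps'\le\eps/3$. Then use the induction hypothesis with an error so
small that its contribution is at most $\eps/3$. This gives \eqref{apriori} for
the components in $I$.
\end{proof}

\section{Well-posedness of semilinear BSDEs}

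We can now prove that \eqref{test} is sufficient.

\begin{theorem}\label{th-wp}
Assume \eqref{test}, and let $1<p<\infty$. For every
$y_T\in L^p_{\cF_T}(\Omega;\R^n)$ and every $f$ that satisfies \eqref{mod} and
$f(\cdot,0,0)\in\cL^p$, equation \eqref{bsde} has a unique transposition
solution $(y,Y)\in\cS^p$. If $(\bar y,\bar Y)$ is the solution for other such
data $(\bar y_T,\bar f)$, then for every $\eps>0$,
\begin{equation}\label{stab}
\|(y-\bar y,Y-\bar Y)\|_{\cS^p}\le\eps+C_\eps\Big(\|y_T-\bar y_T\|_{L^p}
+\|(f-\bar f)(\cdot,\bar y,\bar Y)\|_{\cL^p}\Big),
\end{equation}
where $C_\eps$ depends only on $\eps$, $p$, $T$ and the moduli.
\end{theorem}

\begin{proof}
The difference of two solutions satisfies the hypothesis of Theorem \ref{th-lin}
with $h=|(f-\bar f)(\cdot,\bar y,\bar Y)|$. This gives \eqref{stab}, and hence
uniqueness.

For existence, let $f^m$ be the convolution of $f$, in the variables $(y,Y)$,
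with a smooth probability density supported in the ball of radius $1/m$. Then
$f^m$ satisfies \eqref{mod}, it is Lipschitz continuous, and
$|f^m-f|\le\eps_m$ for some constants $\eps_m\to0$. Let $(y^m,Y^m)$ be the
solution for the data $(y_T,f^m)$ given by Lemma \ref{l-lip}. By \eqref{stab},
$$
\|(y^m-y^{l},Y^m-Y^{l})\|_{\cS^p}\le\eps+C_\eps T(\eps_m+\eps_l)
$$
for every $\eps>0$. So $(y^m,Y^m)$ converges in $\cS^p$ to some $(y,Y)$. By
\eqref{mod} and \eqref{conc}, $f^m(\cdot,y^m,Y^m)\to f(\cdot,y,Y)$ in $\cL^p$.
We may therefore pass to the limit in \eqref{dual}.
\end{proof}

\begin{remark}
Estimate \eqref{stab} says that the solution is uniformly continuous in the
data. With $\bar y_T=0$ and $\bar f=0$ it is an a priori bound. For linear
moduli the functions $\mu_I$ are constant, so \eqref{test} holds, and
$\eps=0$ is allowed by Lemma \ref{l-lip}. Thus Theorem \ref{th-wp} extends
\cite[Theorem 4.1]{LZ}. If $\F=\W$, then $Q=0$ in \eqref{semi}, and the solution
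is a strong one.
\end{remark}

\section{Non-uniqueness of transposition solutions}

In this section we prove that \eqref{test} is necessary. We set $\sgn0=1$. The
next lemma shows how one component can be brought to zero at the expense of
another. Its three cases correspond to the terms $k_{ij}$, $\mu\ell_{ij}$ and
$\ell_{ij}(\ell_{ii}+\ell_{jj})$ in \eqref{E}.

\begin{lemma}\label{l-move}
There is an absolute constant $c_0\in(0,1/2]$ with the following property. Let
$W$ be a real Brownian motion, and let $\Delta,b>0$ and $\alpha,\beta\ge0$. In
each of the cases below there are a number $\gamma>0$ and processes
$\phi,\Phi,\psi,\Psi,\sigma$, adapted to $W$, such that on $[0,\Delta]$,
\begin{align*}
d\phi&=(-bH+\beta\sigma\Phi)\,dt+\Phi\,dW,&&\phi(0)=\gamma,\quad\phi(\Delta)=0,\\
d\psi&=-\alpha\sigma\Psi\,dt+\Psi\,dW,&&\psi(0)=0,
\end{align*}
and $\sigma=\pm1$, $0\le\phi\le\gamma/c_0$, $|\psi|\le1$, $|\Psi|\le\kappa$.
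\begin{itemize}
\item[(a)] $\alpha=\beta=0$, $\kappa=\Delta^{-1/2}$ and $H=|\psi|$. Here
$\gamma\ge c_0b\Delta$.
\item[(b)] $\alpha=\beta=0$, $\kappa=\Delta^{-1/2}$ and $H=|\Psi|$. Here
$\gamma\ge c_0b\Delta\kappa$.
\item[(c)] $\kappa=\alpha+\beta>0$ and $H=|\Psi|$. Here
$\gamma\ge c_0b\Delta\kappa$ and $|\Phi|\le2\kappa\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
In cases (a) and (b), take $\sigma=1$ and
$$
\psi(t)=e^{(t/\Delta-1)/2}\sin(\kappa W(t)),\qquad
\Psi(t)=\kappa e^{(t/\Delta-1)/2}\cos(\kappa W(t)).
$$
Let $\phi(t)$ be the conditional expectation of $b\int_t^\Delta H\,ds$ given the
path of $W$ up to time $t$, and obtain $\Phi$ by martingale representation. Then
$\phi\le b\Delta$ in case (a) and $\phi\le b\Delta\kappa$ in case (b). By
Brownian scaling, $\gamma=\phi(0)$ is a positive absolute constant times this
bound.

In case (c), consider
$$
dX=\Big(\frac{\kappa^2}2-\alpha\kappa\Big)\sgn X\,dt+\kappa\,dW,\qquad X(0)=0 .
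$$
A scalar equation with bounded Borel drift and constant nonzero diffusion
coefficient has a pathwise unique strong solution \cite{Z}. Put
$$
\sigma=\sgn X,\qquad\psi=\sigma(1-e^{-|X|}),\qquad\Psi=\kappa e^{-|X|}.
$$
The function $\sgn(x)(1-e^{-|x|})$ has a Lipschitz derivative, and It\^o's
formula gives the equation for $\psi$.

Let $\tilde\Pb$ be the Girsanov measure under which
$\tilde W=W+\beta\int_0^\cdot\sigma\,ds$ is a Brownian motion. Then
\begin{equation}\label{X}
dX=-\frac{\kappa^2}2\sgn X\,dt+\kappa\,d\tilde W .
\end{equation}
Let $X^x$ be the solution of \eqref{X} started at $x$, and define
$$
U(t,x)=b\kappa\int_0^{\Delta-t}\tilde\E\,e^{-|X^x(s)|}\,ds,\qquad
\phi(t)=U(t,X(t)).
$$
By the Markov property, $\phi+b\int_0^\cdot H\,ds$ is a $\tilde\Pb$-martingale.
Its representation as an integral of some $\Phi$ against $\tilde W$ is the
equation for $\phi$.

The $C^2$ function $V(x)=|x|-1+e^{-|x|}$ is nonnegative, and \eqref{X} gives
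$$
0\le\tilde\E\,V(X(\Delta))
=\kappa^2\,\tilde\E\int_0^\Delta\Big(e^{-|X|}-\frac12\Big)ds .
$$
Hence $\gamma=\phi(0)\ge b\Delta\kappa/2$ and
$0\le\phi\le b\Delta\kappa\le2\gamma$.

Finally, the drift in \eqref{X} is nonincreasing, so $|X^x-X^{x'}|\le|x-x'|$.
Thus $U$ is Lipschitz continuous in $x$ with constant $b\Delta\kappa\le2\gamma$.
It is also Lipschitz continuous in $t$. Comparing the quadratic variations of
$\phi$ and $X$ on each subinterval, we find $|\Phi|\le2\kappa\gamma$.
\end{proof}

\begin{theorem}\label{th-non}
Suppose that \eqref{test} fails. Then there are a bounded deterministic Borel
generator $f$, satisfying \eqref{mod} and $f(t,0,0)=0$, and a
$\mathcal W_T$-measurable $y_T$ with finite moments of all orders, for which
\eqref{bsde} has a continuum of distinct strong solutions. They are
$\W$-adapted and belong to $\cS^q$ for all $q\in(1,\infty)$. In particular, they
are transposition solutions for every filtration $\F$.
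\end{theorem}

\begin{proof}
Let $I$ be a class for which the integral converges; it is nontrivial. We set
all components outside $I$ equal to zero, and we use only the first component of
$w$ and the first column of $Y$. So we may assume that $I=\{1,\dots,n\}$ and
$d=1$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. We first construct
the difference $(\hat y,\hat Y)$ of two solutions, and then the generator.

\medskip

{\bf Step 1.} We describe one move. For $2^\nu\ge\mu_I(1)$, the continuity of
$\mu_I$ gives $r_\nu'\in[r_\nu,1]$ with
$$
\mu:=\mu_I(r_\nu')=\min\big(\mu_I(r_\nu),2^\nu\big).
$$
Take $k_{ij}$, $\ell_{ij}$ and $a_i$ at $r=r_\nu'$. The quantities listed in
Lemma \ref{l-perron} ii) are then at most $P_\nu$. Put
$\Delta_\nu=(6n/(c_0\mu))^2$. By \eqref{eig}, for each $i$ we can fix $j=j(i)$
with $E_{ij}a_j\ge\mu^2a_i/n$.

Suppose that $\hat y(s)=xe_i$ at a deterministic time $s$, where $x$ is bounded
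and $\mathcal W_s$-measurable. We continue $\hat y$ to $[s,s+\Delta_\nu]$ so
that
\begin{equation}\label{half}
\hat y(s+\Delta_\nu)=x'e_j,\qquad\frac{|x'|}{a_j}\le\frac{|x|}{2a_i}.
\end{equation}
Components not mentioned below are zero.

If $j=i$, then $k_{ii}\ge\mu^2/n$. We take $\hat y_i(t)=xe^{-k_{ii}(t-s)}$ and
$\hat Y=0$, and \eqref{half} holds. We call this a move of type (o).

If $j\ne i$, one of the numbers $k_{ij}$, $\mu\ell_{ij}$,
$\ell_{ij}(\ell_{ii}+\ell_{jj})$ is at least $\mu^2a_i/(3na_j)$. Apply Lemma
\ref{l-move} with $W=w(s+\cdot)-w(s)$ and $\Delta=\Delta_\nu$. For the first
number use case (a) with $b=k_{ij}$. For the second use case (b) with
$b=\ell_{ij}$. For the third use case (c) with $b=\ell_{ij}$, $\alpha=\ell_{jj}$
and $\beta=\ell_{ii}$. In every case the choice of $\Delta_\nu$ gives
$\gamma\ge2a_i/a_j$. After a shift of time by $s$, put
$$
(\hat y_i,\hat Y_i)=\frac x\gamma(\phi,\Phi),\qquad
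(\hat y_j,\hat Y_j)=\frac x\gamma(\psi,\Psi).
$$
Then \eqref{half} holds.

With $\iota=\sgn x$, the nonzero components of the drift $\hat g$ of $\hat y$
are
\begin{equation}\label{drift}
\begin{array}{ll}
\text{(o)}&\hat g_i=-k_{ii}\hat y_i,\\[1mm]
\text{(a)}&\hat g_i=-\iota k_{ij}|\hat y_j|,\\[1mm]
\text{(b), (c)}&\hat g_i=-\iota\ell_{ij}|\hat Y_j|+\beta\sigma\hat Y_i,\qquad
\hat g_j=-\alpha\sigma\hat Y_j .
\end{array}
\end{equation}
In type (c) both $i$ and $j$ are coupled, so $\alpha,\beta,\kappa\le P_\nu$ in
all types. Hence, during the move,
\begin{equation}\label{size}
|\hat y|\le P_\nu|x|,\qquad|\hat Y_j|\le P_\nu|x|,\qquad
\text{and in type (c) also }\ |\hat Y_i|\le P_\nu|x| .
\end{equation}

{\bf Step 2.} We join the moves. \emph{Stage $\nu$} consists of $2^{\nu+2}$
moves as in Step 1. Each is preceded by a pause of length $\Delta_\nu$, during
which $\hat y$ is constant and $\hat Y=0$. The length of the stage is at most
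$C(2^\nu\mu_I(r_\nu)^{-2}+2^{-\nu})$, which is summable by Lemma
\ref{l-perron}. Fix a large $\nu_0$, start from $\hat y(0)=r_{\nu_0}^2e_1$, and
run the stages $\nu_0,\nu_0+1,\dots$ in succession. They end at a time
$T_0\le T$. The times, indices and types of all moves are deterministic.

Suppose that $|\hat y|\le r_\nu^2$ at the beginning of stage $\nu$. By
\eqref{half}, every move of this stage starts with $|x|\le P_\nu r_\nu^2$, and
at the end of the stage
$$
|\hat y|\le P_\nu\,2^{-2^{\nu+2}}r_\nu^2=P_\nu\,r_\nu^{\,2+4\log2}
\le r_\nu^4=r_{\nu+1}^2 ,
$$
provided that $\nu_0$ is large. By induction this holds in all stages. For large
$\nu_0$, the quantities in \eqref{size} are therefore at most $R=r_\nu/2$
throughout stage $\nu$.

In particular, $\hat y(t)\to0$ as $t\to T_0$, and we put $(\hat y,\hat Y)=0$ on
$[T_0,T]$. Both $\hat y$ and $\hat g$ are bounded, and hence so is
$\int_0^\cdot\hat Y\,dw$. By the BDG inequality, $(\hat y,\hat Y)\in\cS^q$ for
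all $q$.

\medskip

{\bf Step 3.} We define $f$. The signs $\iota$ and $\sigma$ in \eqref{drift} are
random, and a deterministic generator will read them from a reference solution.
In stage $\nu$, put
$$
\chi(h)=\sgn(h)\min\big(|h|,(2R-|h|)^+\big),\qquad
z_{\iota,\sigma}=(4\iota+2\sigma)R\quad(\iota,\sigma=\pm1).
$$
Let $A$ and $B$ be the $16R$-periodic functions given on $[-8R,8R]$ by
$$
A(z)=\sum_{\iota,\sigma}\iota\,|\chi(z-z_{\iota,\sigma})|,\qquad
B(z)=\sum_{\iota,\sigma}\sigma\,\chi(z-z_{\iota,\sigma}).
$$
The supports of the four terms have disjoint interiors. So $A$ and $B$ are
$1$-Lipschitz, are bounded by $R$, and vanish at $0$. Moreover,
\begin{equation}\label{code}
A(z+h)=\iota|h|,\quad B(z+h)=\sigma h\qquad
\text{if }z\in z_{\iota,\sigma}+16R\mathbb Z\text{ and }|h|\le R .
\end{equation}
Let $f=0$ during the pauses and on $[T_0,T]$. During a move, let the nonzero
components of $f$ be
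$$
\begin{array}{ll}
\text{(o)}&f_i=-k_{ii}B(y_i),\\[1mm]
\text{(a)}&f_i=-k_{ij}A(y_j),\\[1mm]
\text{(b), (c)}&f_i=-\ell_{ij}A(Y_j)+\beta B(Y_i),\qquad f_j=-\alpha B(Y_j).
\end{array}
$$
This generator is deterministic. It is bounded because
$\sup_\nu P_\nu r_\nu<\infty$. An increment of $A$ or $B$ over a distance $s$ is
at most $\min(s,2R)\le\min(s,r_\nu')$. So the first inequality in \eqref{conc}
gives \eqref{mod}.

\medskip

{\bf Step 4.} We construct the reference solution
$\bar y=\int_0^\cdot\bar Y\,dw$. During a move of type (b) or (c), put
$\bar Y_i=\bar Y_j=z_{\iota,\sigma(t)}$.

During the pause before a move of type (o) or (a), the sign $\iota$ is already
known. We use the pause to bring $\bar y_j$ to the lattice
$z_{\iota,1}+16R\mathbb Z$. Let $\zeta$ be the value of $\bar y_j$ at the
beginning of the pause, and let $\zeta^-\le\zeta<\zeta^+$ be the neighbouring
lattice points. Obtain a uniform random variable on $(0,1)$ from the increment
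of $w$ over the pause. Choose $\zeta^+$ if this variable is less than
$(\zeta-\zeta^-)/(16R)$, and choose $\zeta^-$ otherwise. The chosen point has
conditional mean $\zeta$. During the pause, let $\bar y_j$ be its conditional
expectation with respect to $\W$, and obtain $\bar Y_j$ by martingale
representation.

All other values of $\bar Y$ are zero. Each move or pause of stage $\nu$
contributes at most $C_qr_\nu$ to the $L^q$ norm of $\sup|\bar y|$, and
$\sum_\nu2^\nu r_\nu<\infty$. Thus $(\bar y,\bar Y)\in\cS^q$ for all $q$. Put
$y_T=\bar y(T)$.

By \eqref{drift}, \eqref{code} and the bounds of Step 2,
$$
f\big(t,\bar y+\theta\hat y,\bar Y+\theta\hat Y\big)=\theta\hat g(t)
\qquad\text{for all }\theta\in[0,1].
$$
Since $\hat y(T)=0$, each pair $(\bar y+\theta\hat y,\bar Y+\theta\hat Y)$ is a
strong solution of \eqref{bsde}. These solutions have the distinct initial
values $\theta r_{\nu_0}^2e_1$. By Lemma \ref{l-lip}, they are transposition
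solutions for every $\F$.
\end{proof}

Theorems \ref{th-wp} and \ref{th-non} together give the characterization.

\begin{corollary}\label{c-main}
Fix the moduli, $T$, $p$ and the filtration $\F$. The following are equivalent.
\begin{itemize}
\item[i)] Condition \eqref{test} holds.
\item[ii)] Equation \eqref{bsde} is well posed, in the sense of Theorem
\ref{th-wp}, for all generators that satisfy \eqref{mod} and
$f(\cdot,0,0)\in\cL^p$.
\item[iii)] For every bounded deterministic generator that satisfies
\eqref{mod}, and every $y_T\in L^p_{\cF_T}(\Omega;\R^n)$, equation \eqref{bsde}
has at most one transposition solution.
\end{itemize}
\end{corollary}

\begin{corollary}
Let $n\ge2$, $\rho_{ij}=\rho$, $\omega_{ii}=\omega$, and $\omega_{ij}=\varpi$
for $i\ne j$. Then the statements of Corollary \ref{c-main} hold if and only if
\eqref{three} does.
\end{corollary}

\begin{proof}
If $\rho=\varpi=0$, all classes are trivial and both conditions hold. Otherwise
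there is one class, and \eqref{eig} holds with $a_i=1$. It reads
$$
\mu^2=n\frac{\rho(r)}r
+(n-1)\frac{\varpi(r)}r\Big(\mu+2\frac{\omega(r)}r\Big).
$$
Hence $r^2\mu^2$ is comparable to $r\rho+\varpi(\varpi+\omega)$.
\end{proof}

\begin{remark}\label{ex}
Let $m_a$, $a\ge0$, be a modulus comparable to $r|\log r|^a$ near $0$, and let
$n=2$. In the table, $f_1$ and $f_2$ depend on the unknowns only through the
variables shown, with the moduli given in brackets.
$$
\begin{array}{l|l|l|l}
f_1&f_2&\text{equation for }\mu&\text{well posed iff}\\\hline
Y_2\ [m_a]&Y_1\ [m_b]&\mu^2=\ell_{12}\ell_{21}&a+b\le1\\
Y_2\ [m_a]&y_1\ [m_b]&\mu^3=\ell_{12}k_{21}&a+b\le3/2\\
Y_1\ [m_a],\ Y_2\ [r]&Y_1\ [r]&\mu^2=\mu+\ell_{11}&a\le1\\
Y_1\ [m_a],\ Y_2\ [r]&y_1\ [r]&\mu^4=\mu+\ell_{11}&a\le2
\end{array}
$$
For any $n$, suppose that the nonzero moduli are powers $r^c$ with $0<c\le1$.
By Lemma \ref{l-perron} ii), condition \eqref{test} then holds exactly when all
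$\rho_{ij}$ and $\omega_{ij}$ with $i,j$ in a common class are linear, apart
from the $\omega_{ii}$ with $i$ not coupled.
\end{remark}

\begin{remark}
For $d\ge2$ one may give $f_i$ a separate modulus $\omega_{ijk}$ in each entry
$Y_{jk}$. The criterion is then \eqref{test} with
$\omega_{ij}=\sum_k\omega_{ijk}$. Sufficiency is immediate. For necessity, run
the proof of Theorem \ref{th-non} with the Brownian motion
$d^{-1/2}(w_1+\dots+w_d)$ and the moduli $d^{-3/2}\omega_{ij}$, which is allowed
by Lemma \ref{l-perron} i). The scalar $Y_j$ of that proof equals
$\sqrt d\,Y_{jk}$ for every $k$. In stage $\nu$, let $f_i$ read it from a column
$k$ with $\omega_{ijk}(r_\nu')\ge\omega_{ij}(r_\nu')/d$.
\end{remark}

\begin{remark}
The generator in Theorem \ref{th-non} depends on $t$. We have not determined
whether \eqref{test} remains necessary for generators that are both
deterministic and independent of $t$.
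\end{remark}

\end{document}
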